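\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\newcommand{\Rm}{\overline{\mathrm{Rm}}}
\newcommand{\on}{\overline{\nabla}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{bem}[thm]{Remark}

\begin{document}
\begin{center}
{\LARGE Null mean curvature flow along the lightcone of a point in an arbitrary spacetime\par}
\end{center}
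\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
We study null mean curvature flow along the lightcone of a point in an arbitrary Lorentzian manifold of dimension at least $4$. We show that a solution which stays in a compact part of the cone either remains smooth for all time or shrinks to a round point at the vertex. Nothing is assumed about the curvature of the initial cross section or of the spacetime. The singularity selects an observer at the vertex, every observer occurs, and the leading correction to the round shape is determined explicitly by the curvature tensor. In the Minkowski spacetime, this is the convergence theorem of Hamilton, Chow and Ye for Ricci flow and Yamabe flow on the sphere. The main tool is a two-point maximum principle that does not require any symmetry of the cone.
\end{abstract}

\section{Introduction}
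Hamilton \cite{hamilton} proved that Ricci flow shrinks every positively curved $2$-sphere to a round point. Chow \cite{chow} removed the curvature assumption, and Ye \cite{ye} proved the corresponding result for Yamabe flow in the conformal class of the round $n$-sphere; see also \cite{bsy,brendle,struwe}. Wolff \cite{wolff1} observed that these flows are extrinsic flows in disguise. Conformally round metrics are the cross sections of the standard Minkowski lightcone, and the two flows then become the null mean curvature flow
\begin{equation}\label{eq_flow}
\frac{d}{dt}x=\frac12\ip{\vec{\mathcal H},L}\ul L=-\frac12\theta\ul L
\end{equation}
of Roesch--Scheuer \cite{rs}. Here $\ul L$ generates the cone, $L$ is the complementary null normal, and $\theta$ is the expansion along $L$. From this point of view, Wolff gave a maximum principle proof of Hamilton's theorem \cite[Theorem 5.1]{wolff1} and classified the singularities of \eqref{eq_flow} in the Minkowski lightcone \cite[Corollary 4.2]{wolff1}.

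The flow \eqref{eq_flow} makes sense on the lightcone of any point in any spacetime. To our knowledge, however, its singularities have only been understood where it reduces exactly to Ricci flow or Yamabe flow, that is, in spacetimes of constant curvature \cite{wolff1,wolff2}. Work on more general null hypersurfaces concerns solutions that stay away from a vertex. Roesch--Scheuer \cite{rs} use the flow to find marginally outer trapped surfaces (MOTS) under a gauge condition, and Kr\"oncke--Wolff \cite{kw} and Lambert--Scheuer \cite{ls} use variants of it to construct surfaces of constant spacetime mean curvature.

In this paper, we treat the lightcone of an arbitrary point in an arbitrary Lorentzian manifold of dimension $n+2\ge4$, and arbitrary initial cross sections. We prove that, as long as the flow stays in a compact part of the cone, its only possible singularity is a round point at the vertex (Theorem \ref{thm_main}). More precisely, there is then a unique observer at the vertex for whom the affine distance $\omega$ of the surfaces from the vertex satisfies
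\[
\omega=\sqrt{n(T-t)}\,\big(1+(T-t)\psi+o(T-t)\big),
\]
where $\psi$ is determined by the curvature tensor at the vertex. As a consequence, all cross sections below a weakly untrapped one shrink to round points if and only if there is no MOTS below it (Corollary \ref{kor_mots}). The result may be compared with Huisken's theorem on mean curvature flow in Riemannian manifolds \cite{huisken}, but no convexity is needed here.

A general lightcone has shear, so the flow does not preserve the conformal class. It also has no symmetries, so Aleksandrov reflection, on which \cite{bsy,ye} rely, is not available. Moreover, a cross section close to the vertex can be arbitrarily strongly boosted and arbitrarily far from round, so that a stability argument does not suffice. The main new ingredient is a two-point estimate (Theorem \ref{thm_twopoint}). It compares the time separation of two points of the surface with the length of the chord between them. A quadratic correction of the time function produces a strictly negative term, which absorbs all errors caused by curvature, uniformly in the boost. A second, measure theoretic argument shows that no part of the surface reaches the vertex before the rest (Proposition \ref{prop_vertex}).

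The paper is organized as follows. Section \ref{sec_prelim} contains notation and the classical results we use. In Section \ref{sec_geom} we describe the lightcone and derive the flow equation. The main results are stated in Section \ref{sec_flow}. Sections \ref{sec_twopoint} and \ref{sec_vertex} contain the two estimates, and the proof is completed in Section \ref{sec_proof}. Section \ref{sec_comments} discusses the solutions that do not shrink to a point.

\section{Preliminaries}\label{sec_prelim}
Throughout, $(M,g)$ is a smooth Lorentzian manifold of dimension $n+2$ with $n\ge2$. We write $g=\ip{\cdot,\cdot}$ and denote its connection and curvature by $\on$, $\Rm$, $\Ric$. The sign is such that $\Rm(X,Y,X,Y)>0$ for orthonormal $X,Y$ on a round sphere. For a spacelike submanifold $(\Sigma,\gamma)$ of codimension $2$ with null normals satisfying $\ip{\ul L,L}=2$, we set, as in \cite{wolff1},
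\[
\ul\theta=\tr_\gamma\ip{\on_\cdot\ul L,\cdot},\qquad \theta=\tr_\gamma\ip{\on_\cdot L,\cdot},\qquad \zeta=\tfrac12\ip{\on_\cdot\ul L,L},
\]
so that $\vec{\mathcal H}=-\frac12\theta\ul L-\frac12\ul\theta L$.

The unit round metric on $\Sn$ is denoted by $\sigma$. Unless indicated otherwise, $\nabla$, $\Delta$, $\dive$, norms, measures and integrals refer to $\sigma$. We write $B_\rho(x_0)$ for geodesic balls and $Q_\rho(x_0,t_0)=B_\rho(x_0)\times[t_0-\rho^2,t_0]$.

We need two classical results on parabolic equations. The first follows from the interior estimates of \cite[Chapter V, Theorems 1.1 and 3.1]{lsu} and Schauder theory. It requires no smallness of the oscillation.

\begin{lem}\label{lem_lsu}
Consider an equation $\partial_tu=\dive(a(x,t,u)\,du)+b(x,t,u,du)$ on $\Sn$, where $a$ is positive definite, $b$ is a polynomial of degree at most two in $du$, and all coefficients are smooth. Smooth initial data have a unique maximal smooth solution, and the comparison principle holds. Suppose that the graph of the maximal solution stays in a compact set, near which the ellipticity of $a$ and the bounds on all derivatives of the coefficients are uniform in $t$. Then the solution exists for all time and all its derivatives are bounded.
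\end{lem}

The second is the growth lemma of Krylov--Safonov \cite{ks}, a form of the weak Harnack inequality; see also \cite[Chapter VII]{lieberman}.

\begin{lem}\label{lem_growth}
For $\lambda\ge1$ and $\beta\in(0,1)$ there is $\vartheta=\vartheta(n,\lambda,\beta)\in(0,1)$ with the following property. Let $\rho\le1$, let $\tilde a$ be measurable with $\lambda^{-1}\sigma^{-1}\le\tilde a\le\lambda\sigma^{-1}$, and let $f\ge0$ be a $C^2$ function on $Q_\rho$ with $\partial_tf-\tilde a^{ij}\nabla_i\nabla_jf\ge-F$ for a constant $F\ge0$. If $f\ge k$ on a set of measure at least $\beta|Q_\rho|$, then $f\ge\vartheta k-F\rho^2$ on $Q_{\vartheta\rho}$.
\end{lem}

Finally, for a metric $\tilde\gamma=e^{2v}\sigma$ with scalar curvature $\operatorname{R}$, we put
\[
J(v)=\frac{\operatorname{R}}{2(n-1)}=e^{-2v}\Big(\frac n2-\Delta v-\frac{n-2}{2}|\nabla v|^2\Big).
\]
The next lemma recalls Obata's theorem \cite{obata}, which is classical for $n=2$, and the Kazdan--Warner identity \cite{kazdanwarner,be}.

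\begin{lem}\label{lem_obata}
We have $J(v)\equiv\frac n2$ if and only if $e^{-v}=\sqrt{1+|\vec a|^2}-\vec a\cdot x$ for some $\vec a\in\mathbb R^{n+1}$, in which case $\tilde\gamma$ is isometric to $\sigma$. For every $v$ and every conformal Killing field $X$ of $\Sn$, we have $\int J(v)\dive_{\tilde\gamma}X\,d\mu_{\tilde\gamma}=0$.
\end{lem}

\section{Null geometry on the lightcone of a point}\label{sec_geom}
Fix a point $o\in M$ and one of the two timecones in $T_oM$. An \emph{observer} is a unit timelike vector $E$ in this timecone. Given $E$, we identify $\Sn$ with the unit sphere in $E^\perp$ and put $\ell(x)=E+x$. Let $r_*(x)\in(0,\infty]$ be the supremum of all $r$ such that the geodesic $s\mapsto\exp_o(s\ell(x))$ exists and has no conjugate point on $(0,r]$. The function $r_*$ is lower semicontinuous. The \emph{lightcone} of $o$ is
\[
\cN=\{r\ell(x):x\in\Sn,\ 0<r<r_*(x)\}\subset T_oM,
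\]
and its \emph{vertex} is $0$. The set $\cN$ does not depend on $E$, and $\exp_o$ immerses it as a null hypersurface with geodesic generator $\ul L=\partial_r$. We pull all geometric objects back to $\cN$, so self-intersections play no role.

A \emph{cross section} $\Sigma$ is the graph $\{r=\omega(x)\}$ of a smooth function $0<\omega<r_*$. We call it a MOTS if $\theta\equiv0$. The quantities $\gamma_r,L_r,\theta_r,\zeta_r$ belong to the level sets of $r$, and along $\Sigma$ they are evaluated at $(r,x)=(\omega(x),x)$. Since $\ul L$ is both tangent and normal to $\cN$, the induced metric of $\Sigma$ is $\gamma=\gamma_r$, and $\ul\theta=\partial_r\log\sqrt{\det\gamma_r}$. The following formula is well known, cf.\ \cite[Lemma 3.1]{rs}.

\begin{prop}\label{prop_theta}
For any cross section,
\[
\theta=\theta_r-4\gamma^{-1}(\zeta_r,d\omega)+\ul\theta\,|d\omega|_\gamma^2-2\Delta_\gamma\omega.
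\]
\end{prop}
\begin{proof}
The tangent vectors of $\Sigma$ are $V+d\omega(V)\ul L$ with $V\in T\Sn$, and one checks that $L=L_r+|d\omega|_\gamma^2\ul L-2\operatorname{grad}_\gamma\omega$, with the gradient taken on $\Sigma$. Now take the trace of $\on L$ over $\Sigma$, using $\ip{\on_VL_r,\ul L}=\ip{\on_{\ul L}L_r,V}=-2\zeta_r(V)$ and $\ip{\on_{\ul L}L_r,\ul L}=0$.
\end{proof}

We call an $r$-dependent tensor on $\Sn$ \emph{regular} if it is smooth on $\{(r,x):0\le r<r_*(x)\}$, including $r=0$. In this section, $O(r^k)$ stands for $r^k$ times a regular tensor. We also put
\begin{equation}\label{eq_R}
\cR(x)=4\,\Ric(E,\ell)-\Ric(\ell,\ell)-(n+4)\,\Rm(E,\ell,E,\ell),
\end{equation}
with $\ell=\ell(x)$ and the curvature evaluated at $o$. Expansions like the following are standard for small spheres, cf.\ \cite{hs}.

\begin{lem}\label{lem_small}
We have $r^{-2}\gamma_r=\sigma+O(r^2)$, $\zeta_r=O(r^2)$ and $r\theta_r=n+\frac13r^2\cR+O(r^3)$.
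\end{lem}
\begin{proof}
In normal coordinates $z$, we have $g_z=g_0-\frac13\Rm(\cdot,z,\cdot,z)$ up to terms of third order. Hence the pullback of $r^{-2}g$ under $z\mapsto rz$ is $g_0$ plus $r^2$ times a smooth function of $(r,z)$. The quantities $r^{-2}\gamma_r$, $\zeta_r$, $r\theta_r$ belong to the section $\{r=1\}$ in this metric, so they equal their Minkowski values $\sigma$, $0$, $n$ up to $O(r^2)$.

It remains to identify $\cR$. The time coordinate $z^0=-g_0(z,E)$ equals $r$ on $\cN$. On a level set of $r$ we thus have $0=\tr_\gamma\on^2z^0+dz^0(\vec{\mathcal H})$ and $dz^0(L_r)=\ip{\on z^0,\on z^0}$, that is,
\[
\theta_r=2\tr_\gamma\on^2z^0-\ul\theta\ip{\on z^0,\on z^0}.
\]
With $\mathcal K=\Rm(E,\ell,E,\ell)$, the expansion of $g$ gives
\begin{gather*}
\ul\theta=\tfrac nr-\tfrac r3\Ric(\ell,\ell)+O(r^2),\qquad \ip{\on z^0,\on z^0}=-1+\tfrac{r^2}3\mathcal K+O(r^3),\\
\tr_\gamma\on^2z^0=\tfrac{2r}3\big(\Ric(E,\ell)-\mathcal K\big)+O(r^2).
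\end{gather*}
Inserting these expressions proves the claim.
\end{proof}

The flow \eqref{eq_flow} does not depend on the scaling of $\ul L$, and it is equivalent to $\partial_t\omega=-\frac12\theta$. To write this out, we define
\begin{gather*}
m=\Big(\frac{\det\gamma_r}{\det(r^2\sigma)}\Big)^{1/4},\qquad a=mr^2\gamma_r^{-1},\qquad Y=m\gamma_r^{-1}(2\zeta_r+d_x\log m),\\
h=\tfrac12mr\theta_r,\qquad U(r,x)=\int_0^rz^{n/2}m(z,x)\,dz.
\end{gather*}
By Lemma \ref{lem_small}, $m=1+O(r^2)$, $a=\sigma^{-1}+O(r^2)$ and $h=\frac n2+O(r^2)$. Moreover, $Y$ and $S:=\gamma_r^{-1}-r^{-2}\sigma^{-1}$ are regular.

\begin{prop}\label{prop_pde}
With $u=\log\omega$ and all coefficients evaluated at $(\omega(x,t),x)$, null mean curvature flow is equivalent to each of the equations
\begin{align}
\partial_tU&=\dive\big(\omega^{\frac n2-2}a\,d\omega\big)+\omega^{\frac n2}d\omega(Y)-\omega^{\frac n2-1}h,\label{eq_U}\\
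m\omega^2\partial_tu&=\dive(a\,du)+\tfrac{n-2}2a(du,du)+\omega^2du(Y)-h,\label{eq_div}\\
\partial_tu&=\tr_\gamma\nabla^2u+\omega^{-2}\big(\tfrac{n-2}2|\nabla u|^2-\tfrac n2\big)+A_2(du,du)+du(A_1)+A_0.\label{eq_nondiv}
\end{align}
Here $A_2$, $A_1$, $A_0$ are regular, and $A_0(0,\cdot)=-\frac16\cR$.
\end{prop}
\begin{proof}
The area density of $\Sigma$ is $\mu=r^nm^2$, and $\ul\theta=\partial_r\log\mu$. Therefore
\[
\Delta_\gamma\omega-\tfrac12\ul\theta|d\omega|^2_\gamma=\mu^{-1/2}\dive(\mu^{1/2}\gamma^{-1}d\omega)+\gamma^{-1}(d_x\log m,d\omega).
\]
Together with Proposition \ref{prop_theta}, this gives \eqref{eq_U}, and division by $\omega^{n/2-1}$ gives \eqref{eq_div}. Expanding the divergence gives \eqref{eq_nondiv} with
\[
A_2=\frac{r\partial_ra+\frac{n-2}2(a-m\sigma^{-1})}{mr^2},\qquad A_1=\frac{\dive_xa}{mr^2}+\frac Ym,\qquad A_0=\frac{n-r\theta_r}{2r^2}.\qedhere
\]
\end{proof}

\section{Null mean curvature flow along the lightcone}\label{sec_flow}
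By Lemma \ref{lem_lsu}, every cross section has a unique maximal evolution. The eigenvalues of $\Delta+2n$ on $\Sn$ are $2n$, $n$, $-2,\dots$, so for every observer the equation
\begin{equation}\label{eq_psi}
(\Delta+2n)\psi=\frac n6\cR
\end{equation}
has a unique solution $\psi$. Our main result is the following.

\begin{thm}\label{thm_main}
Let $\cN$ be the lightcone of a point in a Lorentzian manifold of dimension $n+2\ge4$. Let $\{\Sigma_t\}_{t\in[0,T)}$ be the maximal solution of null mean curvature flow starting from an arbitrary cross section. Then exactly one of the following holds.
\begin{enumerate}
\item[\emph{(i)}] $T<\infty$ and $\Sigma_t$ shrinks to a round point at the vertex. That is, there is a unique observer $E$ with respect to which
\begin{equation}\label{eq_expansion}
\frac{\omega}{\sqrt{n(T-t)}}=1+(T-t)\psi+o(T-t)\qquad\text{in $C^k(\Sn)$ for every $k$.}
\end{equation}
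In particular, the metrics $\gamma_t/(n(T-t))$ converge smoothly to the unit round metric.
\item[\emph{(ii)}] $T=\infty$, the $\Sigma_t$ stay in a compact subset of $\cN$, and all derivatives of $\omega$ are bounded.
\item[\emph{(iii)}] No compact subset of $\cN\cup\{0\}$ contains all of the $\Sigma_t$.
\end{enumerate}
Moreover, the vertex has a neighborhood such that \emph{(i)} holds for every initial cross section contained in it, and every observer arises in \emph{(i)} from some solution.
\end{thm}

\begin{bem}
If $\Ric=0$ at $o$, then $\cR$ is a spherical harmonic of degree two, and
\[
\psi(x)=\frac{n(n+4)}{12}\,\Rm(E,x,E,x).
\]
So the shrinking surfaces record the electric part of the Weyl tensor measured by $E$. In particular, the rate $T-t$ of convergence in \eqref{eq_expansion} is optimal.
\end{bem}

Below a barrier, the geometry of the cone decides which case occurs.

\begin{kor}\label{kor_mots}
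Let $\Sigma_+=\{r=\omega_+\}$ be a cross section with $\theta\ge0$, and let $\cN_+=\{0<r\le\omega_+\}$. If $\cN_+$ contains no MOTS, then every cross section in $\cN_+$ shrinks to a round point in finite time. Otherwise, the flow starting from $\Sigma_+$ exists for all time and converges smoothly to the outermost MOTS in $\cN_+$.
\end{kor}
\begin{proof}
Let $\omega$ be the solution starting from $\Sigma_+$. Since $\partial_t\omega$ solves a linear parabolic equation and is initially nonpositive, $\omega$ is nonincreasing in $t$. So (iii) is excluded. In case (ii), $\omega$ converges smoothly to a stationary solution, which is a MOTS. By comparison, every MOTS in $\cN_+$ stays below $\omega$, so it excludes (i) and lies below the limit. If there is no MOTS, then $\omega$ satisfies (i). Any solution starting in $\cN_+$ stays below $\omega$ and hence cannot exist for longer, so it satisfies (i) as well.
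\end{proof}

\begin{bem}
In the Minkowski spacetime, the spheres $\{r=\text{const.}\}$ have $\theta>0$, and there is no MOTS because $\theta>0$ at a maximum of $\omega$. So (i) always holds. The flow is $\partial_t\gamma=-\frac{1}{n-1}\operatorname{R}\gamma$, and we recover \cite[Theorem 5.1]{wolff1} without its curvature assumption and in every dimension, that is, the theorems of Hamilton, Chow and Ye on the sphere. These are not used in the proof. The second half of Corollary \ref{kor_mots} is the conclusion of \cite[Theorem 1.1]{rs}. The gauge condition imposed there is not needed here because of Lemma \ref{lem_lsu}.
\end{bem}

\section{A two-point estimate near the vertex}\label{sec_twopoint}
We fix an observer and define, for $r,s>0$,
\[
\Psi(r,s)=\frac{(r+r^2)-(s+s^2)}{\sqrt{rs}}.
\]
Let $|x-y|$ denote the Euclidean distance of $x,y\in\Sn\subset E^\perp$.

\begin{thm}\label{thm_twopoint}
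There is $r_0>0$, depending only on $\cN$ and $E$, with the following property. Let $\omega\le r_0$ solve null mean curvature flow on $[t_1,T)$, and let $\Lambda\ge1$. If
\begin{equation}\label{eq_twopoint}
\Psi\big(\omega(x,t),\omega(y,t)\big)\le\Lambda|x-y|\qquad\text{for all }x,y\in\Sn
\end{equation}
holds at $t=t_1$, then it holds for all $t\in[t_1,T)$. In particular, $|\nabla\log\omega|\le\Lambda$.
\end{thm}

\begin{bem}
Every cross section satisfies \eqref{eq_twopoint} for some $\Lambda$, and the point is that $r_0$ does not depend on $\Lambda$. In the Minkowski spacetime, $\sqrt{rs}\,|x-y|$ is the length of the chord from $r\ell(x)$ to $s\ell(y)$. Without the terms $r^2,s^2$, the inequality \eqref{eq_twopoint} is then a reformulation of the reflection argument of Ye \cite{ye} and Bartz--Struwe--Ye \cite{bsy}. Doubling the variables and reflecting one direction in the second variation is a known technique, see \cite{il,ac}.
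\end{bem}

We write $\Psi_1,\Psi_2,\Psi_{11},\dots$ for derivatives with respect to $\log r$ and $\log s$, and set
\[
\varpi=\sqrt{rs},\qquad \lambda=1+r+s,\qquad p=\Psi_1=\frac P\varpi,\qquad q=-\Psi_2=\frac Q\varpi.
\]
Then $\Psi=\lambda(r-s)/\varpi$, and direct computation gives
\begin{gather}
\begin{aligned}
2P&=r+s+3r^2+s^2=\lambda(r+s)+2r(r-s),\\
2Q&=r+s+r^2+3s^2=\lambda(r+s)-2s(r-s),
\end{aligned}\label{eq_PQ}\\
\Psi_{11}=\frac\Psi4+\frac{2r^2}\varpi,\qquad \Psi_{22}=\frac\Psi4-\frac{2s^2}\varpi,\qquad \Psi_{12}=-\frac\Psi4-\frac{r^2-s^2}{2\varpi}.\label{eq_Psi2}
\end{gather}
For $0<s<r\le\frac1{16}$ we have $\frac12(r+s)\le Q\le P\le r+s$ and $P-Q=r^2-s^2$. It follows that
\begin{equation}\label{eq_elem}
\begin{gathered}
r-s\le\varpi\Psi,\qquad 0\le p-q\le2r\Psi,\qquad \Psi\le2\sqrt{r/s},\\
\max\big\{1,\tfrac12\sqrt{r/s}\big\}\le q\le2\sqrt{r/s}\le2(1+\Psi).
\end{gathered}
\end{equation}
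The negative terms come from the following lemma.

\begin{lem}\label{lem_algebra}
For $0<s<r\le\frac1{16}$,
\begin{align*}
G_1:={}&\frac{n-1}\Psi\Big(\frac1s-\frac1r\Big)^2+\frac{n-2}2\Big(\frac1{pr^2}-\frac1{qs^2}\Big)\\
&-\frac\Psi4\Big(\frac1{rp}+\frac1{sq}\Big)^2-\frac{r^2-s^2}{\varpi^3pq}-\frac2\varpi\Big(\frac1{p^2}-\frac1{q^2}\Big)\le-\frac\Psi{5r},\\
G_0:={}&-\frac n4\Psi\Big(\frac1r+\frac1s\Big)^2-\frac n2\Big(\frac p{r^2}-\frac q{s^2}\Big)\le-\frac\Psi{2s}.
\end{align*}
\end{lem}
\begin{proof}
With $W=\frac1{rP}+\frac1{sQ}$, we have $G_1=\varpi\big((n-2)I_1+I_2+I_3\big)$, where
\begin{gather*}
I_1=\frac{r-s}{\lambda r^2s^2}+\frac1{2Pr^2}-\frac1{2Qs^2},\qquad I_2=\frac{r-s}{\lambda r^2s^2}-\frac{\lambda(r-s)}4W^2,\\
I_3=-\frac{r^2-s^2}{PQ}\Big(\frac1{rs}-\frac2P-\frac2Q\Big).
\end{gather*}
Since $2P\ge\lambda(r+s)\ge2Q$ by \eqref{eq_PQ}, we get
\[
I_1\le\frac{r-s}{\lambda r^2s^2}+\frac{r^{-2}-s^{-2}}{\lambda(r+s)}=0.
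\]
Also by \eqref{eq_PQ},
\[
\frac{\lambda(r+s)}2W=\frac1r+\frac1s+(r-s)\Big(\frac1Q-\frac1P\Big)\ge\frac{r+s}{rs}.
\]
Thus $W\ge2/(\lambda rs)$ and $I_2\le0$. Next, $\frac2P+\frac2Q\le\frac8r\le\frac1{2rs}$, so
\[
\varpi I_3\le-\frac{r-s}{2\varpi(r+s)}\le-\frac\Psi{4\lambda r}\le-\frac\Psi{5r}.
\]
Finally, \eqref{eq_PQ} gives $\lambda(r-s)(r+s)^2+2Ps^2-2Qr^2=2rs(r^2-s^2)$. Hence
\[
G_0=-\frac{n(r^2-s^2)}{2\varpi^3}=-\frac{n(r+s)}{2\lambda rs}\Psi\le-\frac\Psi{2s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_twopoint}]
We take $r_0\le r_1:=\min\{\frac1{16},\frac12\inf r_*\}$ and fix $t_2\in(t_1,T)$. Constants $C$ depend only on $n$ and on the coefficients of \eqref{eq_nondiv} in $\{r\le r_1\}$. Constants $K$ may also depend on $\Lambda$ and on the solution on $[t_1,t_2]$. Let
\[
Z(x,y,t)=\Psi(\omega(x,t),\omega(y,t))-\Lambda|x-y|.
\]
We will show that $\partial_tZ\le KZ$ at every positive spatial maximum of $Z$ with $t\le t_2$. Applied at a maximum of $e^{-(K+1)t}Z$, this proves $Z\le0$. Letting $y\to x$ then gives the gradient bound.

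At such a maximum, put $r=\omega(x,t)$, $s=\omega(y,t)$, $d=|x-y|$ and $\kappa=\sqrt{1-d^2/4}$. Then $r>s$, $x\ne y$ and
\begin{equation}\label{eq_d}
d\le\Lambda d=\Psi-Z<\Psi.
\end{equation}
Since the solution is smooth and positive on $[t_1,t_2]$, we also have $\Psi/d\le K$ and $1/s\le K$.

\emph{Step 1: First and second variation.} Choose a parallel orthonormal frame $e_1,\dots,e_n$ along a minimizing geodesic from $y$ to $x$, with $e_n$ its velocity. In this frame, write tangent vectors at $x$ and $y$ as $\xi=(\xi',\xi^n)$ and $\eta=(\eta',\eta^n)$. Differentiating $d^2=2-2x\cdot y$, which is valid also at antipodal points, we find that the first and second derivatives of $d$ in the direction $(\xi,\eta)$ are
\[
\kappa(\xi^n-\eta^n)\qquad\text{and}\qquad\frac{|\xi'-\eta'|^2}d-\frac d4\big(2|\xi'|^2+2|\eta'|^2+(\xi^n-\eta^n)^2\big).
\]
At the maximum we therefore have
\begin{equation}\label{eq_first}
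\nabla u(x)=\frac{\Lambda\kappa}pe_n,\qquad\nabla u(y)=\frac{\Lambda\kappa}qe_n.
\end{equation}
By \eqref{eq_Psi2}, we also have $p\nabla^2u(\xi,\xi)-q\nabla^2u(\eta,\eta)\le\mathcal Q(\xi,\eta)$ for all $\xi,\eta$, where
\begin{align*}
\mathcal Q(\xi,\eta)={}&\frac\Lambda d|\xi'-\eta'|^2-\frac{\Lambda d}4\big(2|\xi'|^2+2|\eta'|^2+(\xi^n-\eta^n)^2\big)\\
&-\Lambda^2\kappa^2\bigg[\frac\Psi4\Big(\frac{\xi^n}p-\frac{\eta^n}q\Big)^2-\frac{r^2-s^2}\varpi\frac{\xi^n\eta^n}{pq}\bigg]-\frac{2\Lambda^2\kappa^2}\varpi\bigg[\frac{(r\xi^n)^2}{p^2}-\frac{(s\eta^n)^2}{q^2}\bigg].
\end{align*}
Apply the Gram--Schmidt process to $e_n,e_1,\dots,e_{n-1}$, in this order, with respect to $\gamma_r(x)$ and to $\gamma_s(y)$. Call the resulting bases $(\xi_k)$ and $(\eta_k)$, and then reverse the sign of $\eta_n$. Note that $\xi_n'=\eta_n'=0$. By \eqref{eq_nondiv} and \eqref{eq_first},
\begin{equation}\label{eq_Zt}
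\partial_tZ\le\sum_{k=1}^n\mathcal Q(\xi_k,\eta_k)+\frac{n-2}2\Lambda^2\kappa^2\Big(\frac1{pr^2}-\frac1{qs^2}\Big)-\frac n2\Big(\frac p{r^2}-\frac q{s^2}\Big)+\mathcal E,
\end{equation}
where
\begin{align*}
\mathcal E={}&\Lambda^2\kappa^2\Big(\frac{A_2^{nn}(r,x)}p-\frac{A_2^{nn}(s,y)}q\Big)+\Lambda\kappa\big(A_1^n(r,x)-A_1^n(s,y)\big)\\
&+pA_0(r,x)-qA_0(s,y).
\end{align*}

\emph{Step 2: The flat terms.} In the Minkowski spacetime, $\mathcal E=0$ and the bases are $\bar\xi_k=e_k/r$ and $\bar\eta_k=\pm e_k/s$, with the minus sign only for $k=n$. For these bases, $\frac1d=\frac{\kappa^2}d+\frac d4$ shows that the first line of $\mathcal Q$ sums to
\[
(n-1)\kappa^2\frac\Lambda d\Big(\frac1s-\frac1r\Big)^2-\frac n4\Lambda d\Big(\frac1r+\frac1s\Big)^2.
\]
We substitute $\Lambda d=\Psi-Z$ and
\begin{equation}\label{eq_Ld}
\frac\Lambda d=\frac{\Lambda^2}\Psi+\frac{\Lambda Z}{\Psi d}.
\end{equation}
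Since $(\frac1s-\frac1r)^2\le\Psi^2/(rs)$, the terms containing $Z$ are at most $KZ$. Hence the right-hand side of \eqref{eq_Zt}, with $\bar\xi_k,\bar\eta_k$ in place of $\xi_k,\eta_k$ and without $\mathcal E$, is at most
\begin{equation}\label{eq_flat}
\Lambda^2\kappa^2G_1+G_0+KZ.
\end{equation}

\emph{Step 3: The errors.} By \eqref{eq_elem} and \eqref{eq_d}, the components of a regular tensor at $(r,x)$ and at $(s,y)$ differ by at most
\[
C\min\{1,r-s+d\}\le C\min\{1,\Psi\}.
\]
Together with $p-q\le\Psi$ and $1\le q\le2(1+\Psi)$, this gives $|\mathcal E|\le C\Lambda^2\Psi$.

The Gram--Schmidt process depends smoothly on the metric, and $r^{-2}\gamma_r-\sigma$ is $r^2$ times a regular tensor. Thus $\alpha_k=\xi_k-\bar\xi_k$ and $\beta_k=\eta_k-\bar\eta_k$ satisfy $|\alpha_k|\le Cr$ and $|\beta_k|\le Cs$, and for $k<n$,
\[
|\alpha_k-\beta_k|\le C(r-s+sd)\le C\varpi\Psi.
\]
In particular, any product of two components of $\xi_k,\eta_k$ differs from its flat value by at most $Cr/s$. We now estimate by how much the four terms of $\sum_k\mathcal Q$ differ from their flat values.

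The first term vanishes for $k=n$. For $k<n$ we have $|\bar\xi_k-\bar\eta_k|\le\Psi/\varpi$, so by \eqref{eq_Ld} the error is at most
\[
C\frac\Lambda d\Psi^2\le C\Lambda^2\Psi+KZ.
\]
The error in the second term is at most $C\Lambda d\,r/s\le C\Psi r/s$. The coefficients in the third term are bounded by $C\Lambda^2\Psi/q^2\le C\Lambda^2\Psi s/r$, so its error is at most $C\Lambda^2\Psi$. For the fourth term, we use $\sum_k(\xi_k^n)^2=r^{-2}+S^{nn}(r,x)$ and the same identity at $y$. The error is then at most
\[
\frac{2\Lambda^2}\varpi\bigg|\frac{r^2S^{nn}(r,x)}{p^2}-\frac{s^2S^{nn}(s,y)}{q^2}\bigg|\le\frac{C\Lambda^2}\varpi\big(r^2-s^2+s^2\Psi\big)\le C\Lambda^2\Psi.
\]

\emph{Step 4: Conclusion.} The total error is at most $C\Psi(\Lambda^2+r/s)+KZ$. By \eqref{eq_d} and \eqref{eq_elem},
\[
\Lambda^2=\Lambda^2\kappa^2+\tfrac14\Lambda^2d^2\le\Lambda^2\kappa^2+r/s.
\]
Combining this with \eqref{eq_flat} and Lemma \ref{lem_algebra}, we obtain
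\[
\partial_tZ\le\Lambda^2\kappa^2\Psi\Big(C-\frac1{5r}\Big)+\frac\Psi s\Big(Cr-\frac12\Big)+KZ.
\]
If $r_0\le1/(5C)$, then $\partial_tZ\le KZ$, as required.
\end{proof}

\section{Reaching the vertex}\label{sec_vertex}
Theorem \ref{thm_twopoint} applies once the whole surface is close to the vertex. We now show that this must happen if any part of it approaches the vertex.

\begin{prop}\label{prop_vertex}
Let $\omega$ be a solution on $[0,T)$, $T\le\infty$, that stays in a compact subset of $\cN\cup\{0\}$. If $\inf_{\Sn\times[0,T)}\omega=0$, then $\inf_{t}\max\omega(\cdot,t)=0$.
\end{prop}

Throughout this section, we assume that the solution stays in such a compact set. We enlarge the set so that it contains the segment from the vertex to each of its points, and we allow constants to depend on it. Then regular tensors are bounded, and $U$ is comparable to $r^{n/2+1}$. We put $\cV(t)=\int U(\omega(x,t),x)$. The first lemma is an estimate of Herrero--Pierre type \cite{hp}.

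\begin{lem}\label{lem_mass}
For $\rho\le1$, $x_0\in\Sn$ and $0\le t\le t_0<T$,
\[
\int_{B_\rho(x_0)}U(\omega(x,t),x)\le\cV(t_0)+C\rho^{n-2}(t_0-t).
\]
\end{lem}
\begin{proof}
Let $A$ be a regular tensor and $j>-1$, and put $\tilde A=\int_0^rz^jA(z,x)\,dz$. Then $\tilde A$ and $\nabla_x\tilde A$ are bounded, and
\[
\omega^j\,d\omega\otimes A=\nabla\big(\tilde A(\omega,\cdot)\big)-(\nabla_x\tilde A)(\omega,\cdot).
\]
Multiply \eqref{eq_U} by a function $\phi(x)$ and integrate by parts, using this identity for $Y$ and for $a$. We get
\[
\Big|\frac d{dt}\int\phi\,U\Big|\le C\int\big(|\phi|+|\nabla\phi|+|\nabla^2\phi|\big)
\]
if $n\ge3$, since then $\frac n2-2>-1$. For $n=2$ the same holds with $\phi\equiv1$, since the term containing $a$ drops out. Now take $\phi\equiv1$ if $n=2$, and a standard cutoff between $B_\rho$ and $B_{2\rho}$ if $n\ge3$.
\end{proof}

\begin{lem}\label{lem_sup}
For $\varepsilon>0$ and $t_1\in(0,T)$ there is $c>0$ such that $\cV(t_0)\ge c$ whenever $t_0\ge t_1$ and $\max\omega(\cdot,t_0)\ge\varepsilon$.
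\end{lem}
\begin{proof}
On $\{\omega\ge\varepsilon/2\}$ the equation is uniformly parabolic, and \eqref{eq_nondiv} gives
\[
\partial_t\omega\le\tr_\gamma\nabla^2\omega+N|d\omega|_\gamma^2+N
\]
with $N=N(\varepsilon)$. The function $\varphi(z)=(z-\varepsilon/2)_+^3e^{Nz}$ satisfies $\varphi''\ge N\varphi'\ge0$. Thus $f=\varphi(\omega)$ is bounded and satisfies $\partial_tf-\tilde a^{ij}\nabla_i\nabla_jf\le F$ with $F=F(\varepsilon)$. Here $\tilde a=\gamma^{-1}$ where $\omega\ge\varepsilon/2$, and $\tilde a=\sigma^{-1}$ elsewhere.

Let $\omega(x_0,t_0)\ge\varepsilon$, and let $\Theta(\rho)$ be the supremum of $f$ over $Q_\rho(x_0,t_0)$ for $\rho^2\le\min\{1,t_1\}$. Suppose that $\cV(t_0)\le\beta\rho^n$. By Lemma \ref{lem_mass}, $\int_{B_\rho}U\le C\beta\rho^n$ for $t\in[t_0-\beta\rho^2,t_0]$. If $\beta=\beta(\varepsilon)$ is small, then $f=0$ on at least half of $B_\rho$ at each of these times. Lemma \ref{lem_growth}, applied to $\Theta(\rho)-f$, gives
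\[
\Theta(\vartheta\rho)\le(1-\vartheta)\Theta(\rho)+F\rho^2
\]
with $\vartheta=\vartheta(\varepsilon)$. Consequently, if $\cV(t_0)\le\beta(\vartheta^j\rho)^n$, then
\[
\varphi(\varepsilon)\le f(x_0,t_0)\le(1-\vartheta)^j\sup f+F\rho^2/\vartheta.
\]
This is false for suitable small $\rho$ and large $j$, which do not depend on $(x_0,t_0)$.
\end{proof}

The next lemma adapts an argument from the regularity theory of singular parabolic equations, cf.\ \cite[Chapter IV]{dibenedetto}.

\begin{lem}\label{lem_measure}
Suppose that $|\{\omega(\cdot,t)\ge\nu\}|\ge\nu$ for some $\nu\in(0,1)$ and all $t\in[t_1,T)$. Then, for every $t_2\in(t_1,T)$,
\[
\lim_{b\to0}\ \sup_{t\in[t_2,T)}\big|\{\omega(\cdot,t)<b\}\big|=0.
\]
\end{lem}
\begin{proof}
Let $G(z)=1-(1+2z)e^{-2z}$, which increases from $0$ to $1$ on $[0,\infty)$. For $b\le\nu$, put $w=(\log b-u)_+$ and
\[
y(t)=\int_{\Sn}\int_0^{w(x,t)}m(be^{-z},x)\,G'(z)\,dz.
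\]
We have $G'(w)=4w\omega^2/b^2$. Hence, by \eqref{eq_div},
\[
\frac{b^2}4y'=-\int m\omega^2w\,\partial_tu=-\int\Big(1+\frac{n-2}2w\Big)a(dw,dw)+\int\omega^2w\,dw(Y)+\int hw.
\]
Now $\omega^2w\le b^2$, and $w$ vanishes on a set of measure at least $\nu$. The Poincar\'e inequality therefore gives $b^2y'\le-c\int w^2+C$. So there is $C_1$, independent of $b$, such that
\begin{equation}\label{eq_decay}
\int w^2\ge C_1\quad\Longrightarrow\quad y'\le-b^{-2}.
\end{equation}

Given $\mu>0$, choose $N>0$ with $C_1/N^2\le\mu/2$, put $\eta=(1-G(N))/8$, and choose $\vartheta\in(0,1)$ with $G(-\log\vartheta)\ge1-\eta$. Let $b_0\le\nu$ be so small that $|m-1|\le\eta$ for $r\le b_0$. Suppose that $b\le b_0$, $\alpha\ge\mu$, $t'\ge t_1$, and
\[
|\{\omega<b\}|\le\alpha\qquad\text{on }[t',T).
\]
At times with $\int w^2<C_1$ we have $|\{w>N\}|\le\alpha/2$, and so
\[
y\le(1+\eta)\Big(G(N)\alpha+(1-G(N))\frac\alpha2\Big)\le(1-3\eta)\alpha.
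\]
By \eqref{eq_decay}, $y$ thus decreases at least at the rate $b^{-2}$ whenever $y>(1-3\eta)\alpha$. Since $y\le2|\Sn|$, we get $y\le(1-\eta)^3\alpha$ from time $t'+2|\Sn|b^2$ on. On the other hand, $y\ge(1-\eta)^2|\{\omega<\vartheta b\}|$. Hence
\[
|\{\omega<\vartheta b\}|\le(1-\eta)\alpha\qquad\text{on }[t'+2|\Sn|b^2,T).
\]
We iterate this, starting from $b=b_0$, $\alpha=|\Sn|$ and $t'=t_1$. After finitely many steps, $\alpha<\mu$. The total time lost is at most $2|\Sn|b_0^2/(1-\vartheta^2)$, which is less than $t_2-t_1$ if $b_0$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_vertex}]
Suppose that $\max\omega(\cdot,t)\ge\varepsilon>0$ for all $t$, and fix $0<t_1<t_2<t_3<T$. By Lemma \ref{lem_sup}, $\cV\ge c$ on $[t_1,T)$. Since $\omega$ is bounded, the hypothesis of Lemma \ref{lem_measure} holds for some $\nu$.

For small $\delta>0$, let $t_0$ be the first time at which $\min\omega=\delta$, attained at $x_0$. Then $t_0>t_3$ and $t_0-\delta^2>t_2$. Put $\tilde u=u-\log\delta$ and $\tilde t=(t-t_0)/\delta^2$, so that $\tilde u\ge0$ for $\tilde t\le0$. On $\{0\le\tilde u\le1\}$ the tensor $\tilde a=\delta^2\gamma^{-1}$ is uniformly elliptic, and \eqref{eq_nondiv} gives
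\[
\partial_{\tilde t}\tilde u\ge\tilde a^{ij}\nabla_i\nabla_j\tilde u-N\tilde a(d\tilde u,d\tilde u)-N,
\]
with constants independent of $\delta$. We set $\tilde a=\sigma^{-1}$ where $\tilde u>1$. The function
\[
f=1-(1-\tilde u)_+^3e^{-N\tilde u}\ge0
\]
then satisfies $\partial_{\tilde t}f-\tilde a^{ij}\nabla_i\nabla_jf\ge-F$, with $F$ independent of $\delta$. Moreover, $f(x_0,0)=0$, and $f=1$ where $\tilde u\ge1$.

Take $\vartheta$ from Lemma \ref{lem_growth} with $\beta=\frac12$, and fix $\rho\le1$ with $F\rho^2<\vartheta$. That lemma shows that $\{\tilde u\ge1\}$ fills less than half of $Q_\rho(x_0,0)$. So at some time in $[t_0-\delta^2,t_0]$ we have $|\{\omega<3\delta\}|\ge\frac12|B_\rho|$. As $\rho$ does not depend on $\delta$, this contradicts Lemma \ref{lem_measure} when $\delta\to0$.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}
We fix an observer and decrease $r_0$ so that $\frac n2\le r\theta_r\le2n$ for $r\le r_0$. The three cases of Theorem \ref{thm_main} are mutually exclusive. Suppose that (iii) fails. If $\inf\omega>0$, then (ii) holds by Lemma \ref{lem_lsu}. Otherwise, $\max\omega\le r_0$ at some time by Proposition \ref{prop_vertex}. It therefore remains to prove the following two propositions.

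\begin{prop}\label{prop_conv}
If $\max\omega\le r_0$ at some time, then case \emph{(i)} of Theorem \ref{thm_main} holds.
\end{prop}
\begin{proof}
\emph{Step 1: Rescaling.} By Proposition \ref{prop_theta}, from this time on we have
\[
\frac d{dt}\max\omega^2\le-\frac n2,\qquad\frac d{dt}\min\omega^2\ge-2n
\]
almost everywhere. In particular, $\omega\le r_0$ is preserved and $T<\infty$. Theorem \ref{thm_twopoint} gives $\max\omega\le C\min\omega$, so Lemma \ref{lem_lsu} forces $\max\omega\to0$ as $t\to T$. Integrating the two inequalities, we see that $\omega^2$ is comparable to $T-t$. Hence
\[
v=u-\tfrac12\log\big(n(T-t)\big),\qquad\text{as a function of }\tau=-\tfrac1n\log(T-t),
\]
is bounded. By \eqref{eq_nondiv},
\begin{equation}\label{eq_rescaled}
\partial_\tau v=\frac n2-J(v)+ne^{-n\tau}\big(S^{ij}\nabla_i\nabla_jv+A_2(dv,dv)+dv(A_1)+A_0\big),
\end{equation}
with coefficients evaluated at $r=\sqrt n\,e^{v-n\tau/2}$. By Lemma \ref{lem_lsu}, all derivatives of $v$ are bounded. With $f=J(v)-\frac n2$, we thus have $\partial_\tau v=-f+O(e^{-n\tau})$. Here and below, such error bounds hold for all derivatives.

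\emph{Step 2: Subconvergence.} Let $\tilde\gamma=e^{2v}\sigma$. The functional
\[
\mathcal F(v)=\int\Big(\frac12e^{(n-2)v}|\nabla v|^2+\frac n2\int_0^v\big(e^{(n-2)z}-e^{nz}\big)dz\Big)
\]
is bounded along the flow, and
\[
\frac d{d\tau}\mathcal F=\int f\,\partial_\tau v\,d\mu_{\tilde\gamma}\le-\int f^2d\mu_{\tilde\gamma}+Ce^{-n\tau}.
\]
So $\int f^2d\mu_{\tilde\gamma}$ is integrable in $\tau$, and the derivative bounds imply $f\to0$ smoothly. By Lemma \ref{lem_obata}, every sequence $\tau_j\to\infty$ has a subsequence along which $\tilde\gamma$ converges smoothly to a unit round metric.

\emph{Step 3: Exponential decay.} We use the Kazdan--Warner identity as in \cite{struwe}. In this step, means and $L^2$-norms refer to $\tilde\gamma$. Write $f=\bar f+f^\circ$, where $\bar f$ is the mean. By Lemma \ref{lem_obata}, $f^\circ$ is orthogonal to the constants and to $\dive_{\tilde\gamma}X$ for all conformal Killing fields $X$. For a unit round metric, these functions span the eigenspaces of the eigenvalues $0$ and $n$ of the negative Laplacian, and the next eigenvalue is $2n+2$. By Step 2 and Rellich's theorem, it follows that
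\[
\|df^\circ\|^2\ge\big(2n+\tfrac32\big)\|f^\circ\|^2\qquad\text{for large }\tau.
\]
From $\partial_\tau J=-\Delta_{\tilde\gamma}\partial_\tau v-2J\partial_\tau v$ we obtain
\begin{equation}\label{eq_f}
\partial_\tau f=\Delta_{\tilde\gamma}f+nf+2f^2+O(e^{-n\tau}).
\end{equation}
Since $\int f^\circ f^2d\mu_{\tilde\gamma}=\int(f^\circ)^2(f^\circ+2\bar f)\,d\mu_{\tilde\gamma}$, and since $f$ and $\partial_\tau v$ tend to zero, we get
\[
\frac12\frac d{d\tau}\|f^\circ\|^2\le-(n+1)\|f^\circ\|^2+Ce^{-n\tau}\|f^\circ\|
\]
for large $\tau$. Hence $\|f^\circ\|\le Ce^{-n\tau}$. Taking the mean of \eqref{eq_f} now gives
\[
\Big|\frac d{d\tau}\bar f-(n+2\bar f)\bar f\Big|\le Ce^{-n\tau}.
\]
As $\bar f\to0$, integration backwards from $\tau=\infty$ yields $|\bar f|\le Ce^{-n\tau}$. Linear parabolic estimates for \eqref{eq_f} then give $f=O(e^{-n\tau})$. Therefore $v=v_\infty+O(e^{-n\tau})$ for a function $v_\infty$ with $J(v_\infty)=\frac n2$.

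\emph{Step 4: The expansion.} By Lemma \ref{lem_obata}, $e^{-v_\infty}=-\ip{\ell,E'}$ for the observer $E'=\sqrt{1+|\vec a|^2}\,E+\vec a$. Up to a fixed diffeomorphism of the sphere, the graph function of $\Sigma_t$ with respect to $E'$ is $-\ip{\omega\ell,E'}=\omega e^{-v_\infty}$. So $E'$ is the unique observer for which the limit of $v$ is zero. We replace $E$ by $E'$, so that $v=O(e^{-n\tau})$.

The linearization of $\frac n2-J$ at $0$ is $\Delta+n$, and $A_0(0,\cdot)=-\frac16\cR$. By \eqref{eq_rescaled} and \eqref{eq_psi}, the bounded function $z=e^{n\tau}v-\psi$ satisfies
\[
\partial_\tau z=(\Delta+2n)z+O(e^{-n\tau/2}).
\]
We integrate the components of $z$ for the eigenvalues $2n$ and $n$ backwards from infinity. The remaining eigenvalues are at most $-2$, and we integrate that part forwards. This shows that $z\to0$ in $L^2$, and hence in every $C^k$ by interpolation. Since $e^{-n\tau}=T-t$, this is \eqref{eq_expansion}. The convergence of the metrics follows from Lemma \ref{lem_small}.
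\end{proof}

\begin{prop}
Every observer $E$ arises in case \emph{(i)} of Theorem \ref{thm_main}.
\end{prop}
\begin{proof}
It suffices to find a solution of \eqref{eq_rescaled} on some interval $[\tau_0,\infty)$ that tends to zero. Write the equation as $(\partial_\tau-\Delta-n)v=\mathcal P(v)$. Fix $\alpha\in(0,1)$, and for $j=0,2$ let $X_j$ be the space with norm
\[
\sup_{\tau\ge\tau_0}e^{n\tau}\|\cdot\|_{C^{j+\alpha,(j+\alpha)/2}(\Sn\times[\tau,\tau+1])}.
\]
The eigenvalues of $\Delta+n$ are $n$, $0$, and numbers not exceeding $-n-2$. We integrate the first two components from infinity and the rest from $\tau_0$ with zero initial data. By Schauder estimates, this defines a right inverse $\mathcal G\colon X_0\to X_2$ of $\partial_\tau-\Delta-n$ whose norm is bounded independently of $\tau_0$.

The map $\mathcal P$ consists of terms that are at least quadratic in $v$ and of the last term in \eqref{eq_rescaled}. So $\|\mathcal P(0)\|_{X_0}\le C$, and on the ball of radius $R$ in $X_2$ the map $\mathcal P$ has Lipschitz constant at most $C(R)e^{-n\tau_0}$. Choosing first $R$ and then $\tau_0$ large, $\mathcal G\circ\mathcal P$ is a contraction of this ball. Its fixed point is smooth for $\tau>\tau_0$ and is the desired solution.
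\end{proof}

This completes the proof of Theorem \ref{thm_main}.

\section{Comments}\label{sec_comments}
All three cases of Theorem \ref{thm_main} occur in the de\,Sitter lightcone \cite{wolff2}, where the solutions of type (ii) converge to a MOTS. One might expect this convergence in every lightcone, but it fails without a hypothesis such as $\theta\ge0$. To see this, let $X$ be a Killing field of $\Sn$, and let $\Omega(r)$ be smooth with $\Omega=0$ for $r\le\frac14$ and $\Omega'=1$ on $[\frac12,2]$. Consider
\[
g=-(1-r^2)\,d\mathsf v^2+2\,d\mathsf v\,dr+r^2\sigma_{ij}\big(dx^i-\Omega X^id\mathsf v\big)\big(dx^j-\Omega X^jd\mathsf v\big).
\]
Near $r=0$ this is the de\,Sitter metric, and $\{\mathsf v=0\}$ is the lightcone of a point on the axis. On this cone, $\ul L=\partial_r$ and $L_r=2(\partial_{\mathsf v}+\Omega X)+(1-r^2)\partial_r$, so
\[
\gamma_r=r^2\sigma,\qquad\theta_r=\frac{n(1-r^2)}r,\qquad\zeta_r=-\frac12r^2\Omega'\sigma(X,\cdot).
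\]
The flow becomes $\partial_tu=\frac n2-J(u)-\Omega'(\omega)\,du(X)$. For $0<|\vec a|\le\frac34$, the function $\omega=(\sqrt{1+|\vec a|^2}-\vec a\cdot x)^{-1}$ takes values in $[\frac12,2]$ and has $J=\frac n2$. It therefore evolves by the rotations generated by $X$. If these do not fix $\vec a$, we obtain a solution of type (ii) that does not converge.

In case (iii), the surfaces run towards the conjugate locus, towards infinity, or towards the edge of the spacetime, and we make no statement about their shape. In particular, we do not know whether one part of a surface can reach the vertex while another part escapes in this way. By Corollary \ref{kor_mots}, this cannot happen below a cross section with $\theta\ge0$.

\end{document}
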